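\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,bm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\s}{\bm{s}}
\newcommand{\unorm}[1]{|\!|\!| #1 |\!|\!|}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Log-Majorization and Nonlinear Hausdorff--Young Inequalities]{Log-Majorization and Nonlinear\\ Hausdorff--Young Inequalities\\ for Matrix Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

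\begin{abstract}
We prove the nonlinear Hausdorff--Young inequality for matrix-valued potentials, in Schatten norms and with a constant that depends neither on the exponent nor on the size of the matrices. This settles the matrix version of the uniformity problem of Muscalu, Tao and Thiele, whose scalar case was recently solved by Suragan with a method confined to rank one. We also determine the optimal integrability of the logarithmic singular values of the transfer matrix, which is new even for scalar potentials. The main tool is a weak log-majorization of the transfer matrix by a logarithmic average of matrices that obey a Plancherel-type bound.
\end{abstract}
\maketitle

\section{Introduction}

Logarithms of singular values behave well when matrices are multiplied and when analytic matrix functions are averaged over a boundary. Hiai, K\"onig and Tomamichel~\cite{HKT}, building on~\cite{SBT}, turned this into a method. One bounds an operator norm by a logarithmic average, applies the bound to antisymmetric tensor powers, and concludes with the following principle (see Lemma~\ref{lm:hkt}):
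\begin{equation}
\parbox{10.8cm}{\em If the logarithmic singular values of $A$ are weakly majorized by an average of those of matrices $B_t$, then non-negative, non-decreasing convex functions of $\log|A|$ are bounded, in every unitarily invariant norm, by the corresponding average for $B_t$.}\tag{$\star$}
\end{equation}
We use this principle, for a finite average, in one step of our solution to a problem in harmonic analysis. Notation is collected in Section~\ref{sec:pre}.

Let $f$ be an integrable function on $\bR$ with values in the complex $d\times d$ matrices. For $\xi\in\bR$ consider the Dirac system
\begin{align}\label{eq:ode}
\partial_xG(x,\xi)=X_f(x,\xi)\,G(x,\xi),\qquad
X_f(x,\xi):=\begin{pmatrix}0&e^{2\pi\ci x\xi}f(x)^*\\ e^{-2\pi\ci x\xi}f(x)&0\end{pmatrix},
\end{align}
with $G(-\infty,\xi)=I$. The transfer matrix
\begin{align}
G_f(\xi):=G(+\infty,\xi)=\begin{pmatrix}a_f(\xi)&\tilde b_f(\xi)\\ b_f(\xi)&\tilde a_f(\xi)\end{pmatrix}
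\end{align}
is the \emph{nonlinear Fourier transform} of $f$. To first order in $f$, the block $b_f$ is the Fourier transform $\hat f$. The singular values of $G_f(\xi)$ have the form $e^{\pm\sigma_j(\xi)}$ with $\sigma_1\ge\dots\ge\sigma_d\ge0$. The role of $|\hat f|$ is played by
\begin{align}
H_f(\xi):=\bigl(\log a_f(\xi)^*a_f(\xi)\bigr)^{1/2},
\end{align}
whose eigenvalues are $(\log\cosh^2\sigma_j)^{1/2}\le\sigma_j$.

The simplest estimate for $H_f$ already has the shape of ($\star$). Gr\"onwall's inequality, applied to the antisymmetric tensor powers of $G$, gives
\begin{align}\label{eq:RL}
\bigl(\sigma_1(\xi),\dots,\sigma_d(\xi)\bigr)\prec_w\int_\bR\s(f(x))\,\di x ,
\end{align}
where $\s(\cdot)$ is the vector of singular values. Hence $\unorm{H_f(\xi)}\le\int\unorm{f(x)}\,\di x$ for every unitarily invariant norm. At the other end there is the nonlinear Plancherel identity $\int\tr H_f^2\,\di\xi=\int\tr f^*f\,\di x$. Since $f\mapsto H_f$ is neither linear nor sublinear, the usual interpolation theorems say nothing about the exponents in between.

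For $d=1$, $1<p<2$ and $q=p/(p-1)$, the work of Christ and Kiselev~\cite{CK1,CK2} yields $\|H_f\|_{L^q}\le C_p\|f\|_{L^p}$ with a constant that blows up as $p\to2$. Muscalu, Tao and Thiele~\cite{MTT} asked whether $C_p$ can be chosen uniformly. Kova\v{c}~\cite{Kovac} confirmed this in a Cantor group model, and Kova\v{c}, Oliveira e Silva and Rup\v{c}i\'c~\cite{KOR} obtained sharp bounds for a class of small potentials. Recently Suragan~\cite{Suragan} solved the problem with $C_p=1$. He realizes $H_f$ as a displacement for an affine isometric action of $\mathrm{SU}(1,1)$ on a Hilbert space, after which linear interpolation applies.

This route is closed for $d\ge2$. The group $\mathrm{SU}(d,d)$ then has Kazhdan's property~(T), so all its continuous affine isometric actions on Hilbert spaces have bounded orbits~\cite{BHV}. The question in~\cite{MTT} was posed for $d=1$, and to our knowledge its matrix version has been open already for $d=2$. (A matrix theory for the compact group $\mathrm{SU}(2d)$ is developed in~\cite{ABOT}.)

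In this paper we settle the matrix version in all dimensions at once. Our first main result, Theorem~\ref{th:HY}, states that for every $d$ and $1<p\le2$,
\begin{align}\label{eq:intro1}
\|H_f\|_{L^q(S_q)}\le\bigl(1+50(q-2)\bigr)^{1/q}\,\|f\|_{L^p(S_q)} ,
\end{align}
where $S_q$ is the Schatten class. The constant is less than $4$, and it tends to $1$ as $p\to1$ and as $p\to2$. We do not recover the constant $1$ that~\cite{Suragan} gives for $d=1$. Our second main result, Theorem~\ref{th:opt}, is the bound
\begin{align}\label{eq:intro2}
\int_\bR\sum_{j=1}^d\min\bigl\{\sigma_j(\xi)^q,\sigma_j(\xi)^{q-1}\bigr\}\,\di\xi\le4^q\,\|f\|_{L^p(S_q)}^q ,
\end{align}
together with the fact that no essentially larger function of $\sigma_j$ is admissible. This is new also for $d=1$. For large values of $\sigma_1$, the inequality of~\cite{Suragan} controls the power $q/2$. The variation-norm estimates of~\cite{OSTTW,OeS} reach the powers below $q-1$ for fixed $p<2$, with constants that are not uniform.

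In Section~\ref{sec:stab} we show that the nonlinear Fourier transform is Lipschitz in $L^2$ around any integrable potential. In Section~\ref{sec:maj} we cut the line into pieces on which the Lipschitz constant is close to $1$. The pieces combine into a weak log-majorization, to which ($\star$) applies. The resulting estimate, Theorem~\ref{th:main}, replaces the triangle inequality in the real interpolation method, and Section~\ref{sec:app} derives~\eqref{eq:intro1}, \eqref{eq:intro2} and an entropic uncertainty principle from it. The example behind the optimality statement is in Appendix~\ref{app:box}.

Several ingredients have well-known precedents. Interpolation of Lipschitz maps goes back to Peetre and to Tartar~\cite{Tartar}. Regularized determinants are used in sum rules as in~\cite{KS}, and subdivision into small pieces is used in~\cite{OSTTW}. For other continuity estimates in the scalar case see~\cite{BG}.

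\section{Preliminaries}\label{sec:pre}

\subsection*{Majorization}
We write $\bM_d$ for the complex $d\times d$ matrices, $[d]:=\{1,\dots,d\}$ and $t_+:=\max\{t,0\}$. The singular values of $A$, in decreasing order, form the vector $\s(A)=(s_1(A),s_2(A),\dots)$, and $|A|:=(A^*A)^{1/2}$. The operator norm is $\|A\|=\|A\|_\infty$, the Schatten norms are $\|A\|_r=(\tr|A|^r)^{1/r}$, and $\langle A,B\rangle:=\tr A^*B$. For matrix functions we put
\[
\|f\|_{L^p(S_r)}:=\Bigl(\int_\bR\|f(x)\|_r^p\,\di x\Bigr)^{1/p}.
\]
Throughout, $q$ is the exponent conjugate to $p$.

For decreasing vectors, $\bm u\prec_w\bm v$ means that $\sum_{j\le k}u_j\le\sum_{j\le k}v_j$ for all $k$. We write $\bm u\prec\bm v$ if in addition the full sums agree. Functions and integrals of vectors are taken entrywise. The precise form of ($\star$) is the implication (i)$\Rightarrow$(iii) of~\cite[Thm.~7]{HKT}.

\begin{lemma}\label{lm:hkt}
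Let $\nu$ be a Borel probability measure on a $\sigma$-compact metric space. Let $A$ and $B_t$ be positive semi-definite, with $t\mapsto B_t$ bounded and continuous, and assume that $\log\s(A)\prec_w\int\log\s(B_t)\,\di\nu(t)$. If $\gamma:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing and $x\mapsto\gamma(e^x)$ is convex, then
\begin{align}
\unorm{\gamma(A)}\le\int\unorm{\gamma(B_t)}\,\di\nu(t)
\end{align}
for every unitarily invariant norm.
\end{lemma}

\subsection*{Antisymmetric tensor powers and Poisson averages}
The $k$th antisymmetric tensor power satisfies $\land^k(AB)=(\land^kA)(\land^kB)$ and $\|\land^kA\|=\prod_{j\le k}s_j(A)$; see~\cite{Bhatia}. Let
\[
P_\eta(\xi):=\frac{\eta}{\pi(\xi^2+\eta^2)},\qquad\eta>0,
\]
so that $\pi\eta P_\eta(\xi)\nearrow1$ as $\eta\to\infty$. We denote by $\mathcal A$ the set of bounded continuous functions $\theta:\{\im z\ge0\}\to\bM_d$ that are analytic for $\im z>0$.

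We use three classical facts~\cite[Ch.~I and~II]{Garnett} about functions that are continuous on the closed upper half-plane. A bounded harmonic function is the Poisson integral of its boundary values. A non-negative harmonic function dominates that integral. A bounded analytic function $F$ satisfies $\log|F(\ci\eta)|\le\int\log|F|\,P_\eta\,\di\xi$. The last fact has the following matrix form, which is the half-plane version of the argument in~\cite[Sec.~6 and App.~A]{HKT}.

\begin{lemma}\label{lm:poisson}
For $\theta\in\mathcal A$ and $\eta>0$ we have
\begin{align}
\log\s(\theta(\ci\eta))\prec_w\int_\bR\log\s(\theta(\xi))\,P_\eta(\xi)\,\di\xi .
\end{align}
\end{lemma}

\begin{proof}
Given $k\in[d]$, choose unit vectors $u,v$ such that $F:=\langle u,(\land^k\theta)v\rangle$ equals $\|\land^k\theta\|$ at $\ci\eta$. Apply the scalar inequality to $F$, and use $|F|\le\|\land^k\theta\|$ on $\bR$.
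\end{proof}

\subsection*{Transfer matrices}
Let $J:=\operatorname{diag}(I,-I)$, and let $\mathrm U(d,d)$ be the group of all $M\in\bM_{2d}$ with $M^*JM=J$. Such matrices also satisfy $MJM^*=J$ and $M^{-1}=JM^*J$. Define
\begin{align}
\varphi(t):=\log\cosh^2(t_+),\qquad t\in\bR .
\end{align}

\begin{lemma}\label{lm:group}
Let $M=\bigl(\begin{smallmatrix}a&\tilde b\\ b&\tilde a\end{smallmatrix}\bigr)\in\mathrm U(d,d)$. The singular values of $M$ are $e^{\pm\sigma_j(M)}$ with $\sigma_1(M)\ge\dots\ge\sigma_d(M)\ge0$. Moreover, $s_j(a)=\cosh\sigma_j(M)$, $s_j(b)=\sinh\sigma_j(M)$ and $\|\tilde a\|=\cosh\sigma_1(M)$. In particular,
\begin{align}
\Phi(M):=\sum_{j=1}^d\varphi(\sigma_j(M))=\log\det a^*a .
\end{align}
\end{lemma}

\begin{proof}
Since $JM^*MJ=(M^*M)^{-1}$, the Hermitian matrix $\log|M|$ anticommutes with $J$. It therefore has the form $\bigl(\begin{smallmatrix}0&y^*\\ y&0\end{smallmatrix}\bigr)$, with eigenvalues $\pm s_j(y)$. The upper left blocks of $M^*M$ and $M^*JM$ give $a^*a+b^*b=\cosh(2|y|)$ and $a^*a-b^*b=I$. Finally, $MJM^*=J$ gives $\tilde a\tilde a^*=I+bb^*$.
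\end{proof}

For real $\xi$ the matrix $X_f$ is Hermitian and anticommutes with $J$, so $G_f(\xi)\in\mathrm U(d,d)$. We write $G_f(x,\xi)$ for the solution of~\eqref{eq:ode}, and $a_f(x,\xi)$, $b_f(x,\xi)$ for the blocks of its first column. Picard iteration gives
\begin{align}\label{eq:dyson}
G_f(x,\xi)=I+\sum_{n\ge1}\ \int_{x>x_1>\dots>x_n}X_f(x_1,\xi)\cdots X_f(x_n,\xi)\,\di x_1\cdots\di x_n .
\end{align}
Consequently $\|G_f(\xi)\|\le\exp\|f\|_{L^1(S_\infty)}$, and $G_f(\xi)$ depends continuously on $f\in L^1$.

The integrand in~\eqref{eq:dyson}, applied to $\binom I0$, equals
\begin{align}\label{eq:terms}
e^{2\pi\ci\xi\tau}\binom K0\quad\text{for even $n$},\qquad e^{-2\pi\ci\xi\tau}\binom0K\quad\text{for odd $n$}.
\end{align}
Here $\tau=x_1-x_2+x_3-\dots\pm x_n$, and $K$ is the product of the matrices $f(x_i)$, every other one replaced by its adjoint. Neither $\tau$ nor $K$ depends on $x$ or $\xi$. For even $n$ we have $\tau\ge0$, so $a_f$ extends to an element of $\mathcal A$. If $f$ has compact support, then~\eqref{eq:ode} makes sense with any complex $z$ in place of $\xi$, and $G_f(x,z)$ is entire in $z$.

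We shall compare $\varphi$ with the function $\omega(t):=t_+^2-(t-1)_+^2$.

\begin{lemma}\label{lm:phi}
The function $\varphi$ is convex and non-decreasing. For $t\in\bR$, $\lambda\ge0$ and $N\ge1$ we have:
\begin{enumerate}[(a)]
\item $2t-\log4\le\varphi(t)\le2t_+$;
\item $\tanh(1)\,\omega(t)\le\varphi(t)\le\omega(t)\le2t_+$;
\item $\sqrt{\varphi(t)}\le\sqrt{\varphi(t-\lambda)}+\lambda$ and $\varphi(t)\le N^2\varphi(t/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$ we have $\varphi'(t)=2\tanh t$ and $\omega'(t)=2\min\{t,1\}$. This gives convexity, monotonicity and~(b). Part~(a) follows from $e^t/2\le\cosh t\le e^{|t|}$. For $t>0$, the inequality $2\varphi\varphi''\le(\varphi')^2$ is equivalent to $\log(1+\sinh^2t)\le\sinh^2t$. Thus $\sqrt\varphi$ is concave on $[0,\infty)$. It vanishes at $0$ and satisfies $\sqrt{\varphi(t)}\le t$, which implies~(c).
\end{proof}

\section{Stability around integrable potentials}\label{sec:stab}

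The next theorem compares two transfer matrices in the mean. Only one of the two potentials enters the constant, and only through its operator norm. Put
\begin{align}
L(\lambda):=e^{2\lambda}\cosh^2\lambda=\Bigl(\frac{e^{2\lambda}+1}2\Bigr)^2 .
\end{align}

\begin{theorem}\label{th:stab}
Let $f,g\in L^1(\bR;\bM_d)$ with $f-g\in L^2$, and let $\|g\|_{L^1(S_\infty)}\le\lambda$. Then
\begin{align}\label{eq:stab}
\int_\bR\Phi\bigl(G_g(\xi)^{-1}G_f(\xi)\bigr)\,\di\xi\le L(\lambda)\,\|f-g\|_{L^2(S_2)}^2 .
\end{align}
\end{theorem}

The proof rests on two lemmas. The first concerns waves emitted by a source inside the medium. Suppose that $f$ is supported in a compact interval $[x_-,x_+]$. Given an integrable function $S$ on this interval with values in the $2d\times d$ matrices, we look for $v=\binom{v_1}{v_2}$, with blocks in $\bM_d$, such that
\begin{align}\label{eq:bvp}
v'=X_f(\cdot,z)\,v+S,\qquad v_1(x_+)=0,\quad v_2(x_-)=0 .
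\end{align}
The \emph{output} of $S$ is $O_z(S):=\binom{v_1(x_-)}{v_2(x_+)}$.

\begin{lemma}\label{lm:bessel}
For $\im z\ge0$ the matrix $a_f(z)$ is invertible with $\|a_f(z)^{-1}\|\le1$, and~\eqref{eq:bvp} has a unique solution. Let $h\in L^2([x_-,x_+];\bM_d)$, and let $S_\xi$ be either of the sources
\begin{align}\label{eq:sources}
\binom{0}{e^{-2\pi\ci x\xi}h(x)},\qquad\binom{e^{2\pi\ci x\xi}h(x)}{0}.
\end{align}
Then $\int_\bR\|O_\xi(S_\xi)\|_2^2\,\di\xi\le\|h\|_{L^2(S_2)}^2$.
\end{lemma}

\begin{proof}
Take the first source, with $z$ in place of $\xi$, and let $v$ be any solution of the differential equation in~\eqref{eq:bvp}. For $w:=e^{2\pi\ci xz}v_2$ the equation reads
\[
v_1'=f^*w,\qquad w'=2\pi\ci z\,w+fv_1+h .
\]
The terms containing $f$ cancel in the derivative
\begin{align}\label{eq:flux}
\bigl(\|w\|_2^2-\|v_1\|_2^2\bigr)'=-4\pi(\im z)\|w\|_2^2+2\re\langle h,w\rangle .
\end{align}
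If $h=0$ and $v_2(x_-)=0$, then $v_1(x_+)=a_f(z)v_1(x_-)$, and~\eqref{eq:flux} shows that $\|v_1(x_+)\|_2\ge\|v_1(x_-)\|_2$. Hence $\|a_f(z)^{-1}\|\le1$. By variation of constants, \eqref{eq:bvp} is then uniquely solvable for every $S$, and
\begin{align}\label{eq:kernel}
O_z(S)=\int_{x_-}^{x_+}\Gamma(x,z)S(x)\,\di x
\end{align}
with a continuous kernel $\Gamma$.

Now let $v$ solve~\eqref{eq:bvp} for the first source. The function $m(z):=\int\langle h,w\rangle\,\di x$ is analytic in a neighbourhood of the closed upper half-plane. Integrating~\eqref{eq:flux} gives
\begin{align}\label{eq:energy}
\|w(x_+)\|_2^2+\|v_1(x_-)\|_2^2+4\pi(\im z)\|w\|_{L^2(S_2)}^2=2\re m(z).
\end{align}
Thus $\re m\ge0$, and $2\re m(\xi)=\|O_\xi(S_\xi)\|_2^2$ for real $\xi$. At $z=\ci\eta$, identity~\eqref{eq:energy} and the Cauchy--Schwarz inequality give $\|w\|_{L^2(S_2)}\le\|h\|_{L^2(S_2)}/(2\pi\eta)$. Therefore
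\[
\pi\eta\int_\bR2\re m(\xi)\,P_\eta(\xi)\,\di\xi\le2\pi\eta\re m(\ci\eta)\le\|h\|_{L^2(S_2)}^2 ,
\]
and the claim follows by monotone convergence as $\eta\to\infty$.

If $v$ solves~\eqref{eq:bvp} for the second source, then $\binom{v_2(-x)}{v_1(-x)}$ solves it on $[-x_+,-x_-]$ for the potential $-f(-x)^*$ and the first source built from $-h(-x)$. The two outputs have the same norm.
\end{proof}

The second lemma converts an $L^2$ bound on an analytic function into a bound on the logarithm of its determinant. For $\theta\in\bM_d$ let
\[
\Delta(\theta):=\|\theta\|_2^2-d-\log\det\theta^*\theta\ \in[0,\infty].
\]
Non-negativity holds because $\log t\le t-1$.

\begin{lemma}\label{lm:jensen}
Every $\theta\in\mathcal A$ satisfies $\int_\bR\Delta(\theta(\xi))\,\di\xi\le\int_\bR\|\theta(\xi)-I\|_2^2\,\di\xi$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Then
\[
Z_\eta:=\theta(\ci\eta)-I=\int_\bR(\theta-I)P_\eta\,\di\xi=o(\eta^{-1/2})\qquad\text{as }\eta\to\infty .
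\]
Indeed, $\|P_\eta\|_{L^2}=O(\eta^{-1/2})$, $\|P_\eta\|_{L^\infty}=O(\eta^{-1})$, and $L^1\cap L^2$ is dense in $L^2$. Write
\[
\Delta(\theta)=\|\theta-I\|_2^2+2\re\tr(\theta-I)-2\log|\det\theta| .
\]
The middle term is bounded and harmonic. To the last term we apply the inequality for the full sums in Lemma~\ref{lm:poisson}. For large $\eta$ this yields
\[
\int_\bR\Delta(\theta)P_\eta\,\di\xi\le\int_\bR\|\theta-I\|_2^2\,P_\eta\,\di\xi+2\re\tr Z_\eta-2\log|\det(I+Z_\eta)| .
\]
The last two terms together are $O(\|Z_\eta\|_2^2)=o(1/\eta)$. Multiply by $\pi\eta$ and let $\eta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
By truncation and Fatou's lemma we may assume that $f$ and $g$ are supported in a compact interval $[x_-,x_+]$. Put
\[
h:=f-g,\qquad\theta:=a_f^{-1}a_g,\qquad\rho:=b_f\theta-b_g .
\]
By Lemma~\ref{lm:bessel}, $\theta\in\mathcal A$. For real $\xi$, the function
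\[
v(x):=G_f(x,\xi)\binom{\theta(\xi)}0-G_g(x,\xi)\binom I0
\]
solves~\eqref{eq:bvp} with the source $S=X_h(x,\xi)\,G_g(x,\xi)\binom I0$. Its output is $\binom{\theta-I}{\rho}$.

Insert the expansion~\eqref{eq:dyson} of $G_g$ into $S$. By~\eqref{eq:terms}, the contribution of a point $(x_1,\dots,x_n)$ is a unimodular factor $e^{\pm2\pi\ci\xi\tau}$, independent of $x$, times one of the sources~\eqref{eq:sources}. In that source, $h$ is replaced by
\[
\mathbf 1_{x>x_1}\,h(x)K\qquad\text{or}\qquad\mathbf 1_{x>x_1}\,h(x)^*K,\qquad\text{where }\|K\|\le\prod_{i=1}^n\|g(x_i)\| .
\]
The term $n=0$ is the first source in~\eqref{eq:sources} itself. By~\eqref{eq:kernel} we may take the output term by term. Lemma~\ref{lm:bessel} and Minkowski's inequality now give
\begin{align}\label{eq:outputs}
\Bigl(\int_\bR\bigl(\|\theta-I\|_2^2+\|\rho\|_2^2\bigr)\,\di\xi\Bigr)^{1/2}\le\sum_{n\ge0}\frac{\lambda^n}{n!}\,\|h\|_{L^2(S_2)}=e^\lambda\|h\|_{L^2(S_2)} .
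\end{align}

Next, fix $\xi$ and let $\binom ab$ be the first block column of $M:=G_g^{-1}G_f$. Since $G_f\binom\theta0=G_g\binom I0+\binom0\rho$ and $G_g^{-1}=JG_g^*J$, we find
\[
a\theta=I-b_g^*\rho,\qquad b\theta=\tilde a_g^*\rho .
\]
From $a^*a=I+b^*b$ we obtain $\|a\theta\|_2^2=\|\theta\|_2^2+\|\tilde a_g^*\rho\|_2^2$. Using $\Delta(a\theta)\ge0$ and Lemma~\ref{lm:group}, we conclude that
\begin{align*}
\Phi(M)&=\log\det\bigl((a\theta)^*(a\theta)\bigr)-\log\det\theta^*\theta\\
&\le\|a\theta\|_2^2-d-\log\det\theta^*\theta\\
&=\Delta(\theta)+\|\tilde a_g^*\rho\|_2^2\ \le\ \Delta(\theta)+\cosh^2(\lambda)\,\|\rho\|_2^2 .
\end{align*}
Integrate over $\xi$ and apply Lemma~\ref{lm:jensen} and~\eqref{eq:outputs}.
\end{proof}

For $g=0$, Theorem~\ref{th:stab} is one half of the Plancherel identity. Lemma~\ref{lm:poisson} supplies the other half and refines the identity to a majorization.

\begin{proposition}\label{pr:planch}
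For $f\in L^1\cap L^2(\bR;\bM_d)$ we have
\begin{align}\label{eq:planch}
\s\Bigl(\int_\bR f(x)^*f(x)\,\di x\Bigr)\prec\int_\bR\s\bigl(H_f(\xi)^2\bigr)\,\di\xi .
\end{align}
\end{proposition}

\begin{proof}
Let $B:=\int f^*f\,\di x$. The term of order two in the expansion of $a_f(\ci\eta)$ is
\[
\iint_{y<x}f(x)^*f(y)\,e^{-2\pi\eta(x-y)}\,\di y\,\di x=\frac{B}{2\pi\eta}+o(1/\eta).
\]
By Young's convolution inequality, the term of order $2n$ has norm at most $\bigl(\|f\|_{L^2(S_2)}^2/(2\pi\eta)\bigr)^n$. Hence $2\pi\eta\log\s(a_f(\ci\eta))\to\s(B)$ as $\eta\to\infty$. Apply Lemma~\ref{lm:poisson} to $a_f$, multiply by $2\pi\eta$, and use $2\log\s(a_f(\xi))=\s(H_f(\xi)^2)\ge0$. In the limit we obtain~\eqref{eq:planch} with $\prec_w$. The full sums agree by Theorem~\ref{th:stab} with $g=0$ and $\lambda=0$.
\end{proof}

\section{Weak log-majorization for transfer matrices}\label{sec:maj}

The constant in Theorem~\ref{th:stab} grows exponentially with $\lambda$, which is useless for interpolation. We now trade this growth for an average.

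Let $f$, $g$ and $\lambda$ be as in Theorem~\ref{th:stab}, and let $N\in\bN$. Cut $\bR$ into consecutive intervals $I_1,\dots,I_N$, numbered from left to right, such that $\int_{I_i}\|g(x)\|\,\di x\le\lambda/N$ for each $i$. Put
\[
f_i:=f\mathbf 1_{I_i},\qquad g_i:=g\mathbf 1_{I_i},\qquad M_i(\xi):=G_{g_i}(\xi)^{-1}G_{f_i}(\xi)\in\mathrm U(d,d).
\]

\begin{proposition}\label{pr:maj}
For every $\xi\in\bR$, the matrix $A(\xi):=\bigl(e^{-\lambda}|G_f(\xi)|\bigr)^{1/N}$ satisfies
\begin{align}\label{eq:maj}
\log\s(A(\xi))\prec_w\frac1N\sum_{i=1}^N\log\s(M_i(\xi)) .
\end{align}
\end{proposition}

\begin{proof}
We have $G_f=G_{f_N}\cdots G_{f_1}=G_{g_N}M_N\cdots G_{g_1}M_1$ and $\|G_{g_i}\|\le e^{\lambda/N}$. Hence, for $k\in[2d]$,
\[
\|\land^kG_f\|\le e^{k\lambda}\prod_{i=1}^N\|\land^kM_i\| .
\]
Take logarithms and divide by $N$.
\end{proof}

The following theorem is the estimate from which our main results are derived. As in the introduction, $\sigma_j(\xi):=\sigma_j(G_f(\xi))$.

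\begin{theorem}\label{th:main}
Let $f,g\in L^1(\bR;\bM_d)$ with $f-g\in L^2$, and let $\|g\|_{L^1(S_\infty)}\le\lambda$. Then, for every $N\in\bN$,
\begin{align}\label{eq:main}
\int_\bR\sum_{j=1}^dN\varphi\Bigl(\frac{\sigma_j(\xi)-\lambda}N\Bigr)\,\di\xi\le L\Bigl(\frac\lambda N\Bigr)\,\|f-g\|_{L^2(S_2)}^2 .
\end{align}
\end{theorem}

\begin{proof}
Let $\gamma(t):=\varphi(\log t)$, with $\gamma(0):=0$. This function is continuous and non-decreasing, vanishes on $[0,1]$, and $\gamma(e^x)=\varphi(x)$ is convex. By~\eqref{eq:maj} we may apply Lemma~\ref{lm:hkt} to $A(\xi)$ and $B_i=|M_i(\xi)|$, with the uniform measure on $[N]$ and the trace norm. The $d$ smallest singular values of each of these matrices are at most $1$ and do not contribute. Therefore
\[
\sum_{j=1}^d\varphi\Bigl(\frac{\sigma_j(\xi)-\lambda}N\Bigr)\le\frac1N\sum_{i=1}^N\Phi(M_i(\xi)) .
\]
By Theorem~\ref{th:stab}, $\int\Phi(M_i)\,\di\xi\le L(\lambda/N)\|f_i-g_i\|_{L^2(S_2)}^2$. The intervals are disjoint, so summing over $i$ proves~\eqref{eq:main}.
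\end{proof}

It remains to choose $N$. We make two choices. The first keeps the constant close to $1$ when $\lambda$ is small or large, and the second is adapted to large singular values. Define
\begin{align}\label{eq:R}
R(\lambda):=\begin{cases}5\lambda,&0<\lambda\le\frac12,\\[2pt] 7\lambda+\frac52,&\frac12<\lambda\le4,\\[2pt] 68/\lambda,&\lambda>4,\end{cases}
\end{align}
and note that
\begin{align}\label{eq:Rint}
\int_0^\infty R(\lambda)\,\frac{\di\lambda}\lambda=\frac52+\Bigl(\frac{49}2+\frac52\log8\Bigr)+17<50 .
\end{align}

\begin{corollary}\label{cor:K}
With $f$, $g$ and $\lambda>0$ as in Theorem~\ref{th:main}, we have
\begin{align}
\int_\bR\sum_{j=1}^d\bigl(s_j(H_f(\xi))-\lambda\bigr)_+^2\,\di\xi&\le\bigl(1+R(\lambda)\bigr)\|f-g\|_{L^2(S_2)}^2 ,\label{eq:K1}\\
\int_\bR\sum_{j=1}^d\omega\bigl(\sigma_j(\xi)-4\lambda\bigr)\,\di\xi&\le5\,\|f-g\|_{L^2(S_2)}^2 .\label{eq:K2}
\end{align}
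\end{corollary}

Both proofs use that $L$ is convex and increasing, with $L(0)=1$, $L(\frac12)<\frac72$ and $L(1)<18$. For $\sigma\ge0$ we abbreviate
\[
u:=\sqrt{\varphi(\sigma)},\qquad\psi_N:=N\varphi\Bigl(\frac{\sigma-\lambda}N\Bigr).
\]
For $\sigma=\sigma_j(\xi)$ we have $u=s_j(H_f(\xi))$. Lemma~\ref{lm:phi}\,(a) gives
\begin{align}\label{eq:psi}
\psi_N\ge\bigl(2\sigma-2\lambda-N\log4\bigr)_+ .
\end{align}

\begin{proof}[Proof of~\eqref{eq:K1}]
First let $\lambda\le4$ and take $N=\lceil2\lambda\rceil$. By Lemma~\ref{lm:phi}\,(c),
\[
(u-\lambda)_+^2\le\varphi(\sigma-\lambda)\le N\psi_N ,
\]
so~\eqref{eq:main} yields~\eqref{eq:K1} with the constant $NL(\lambda/N)$. For $\lambda\le\frac12$ this constant is $L(\lambda)\le1+5\lambda$. For $\frac12<\lambda\le4$ it is at most $\frac72(2\lambda+1)=1+R(\lambda)$.

Now let $\lambda>4$ and take $N=\lceil\lambda^2/4\rceil\le5\lambda^2/16$. Then $2\lambda+N\log4\le\lambda^2$. Since $u^2\le2\sigma$, inequality~\eqref{eq:psi} gives
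\[
(u-\lambda)_+^2\le(u^2-\lambda^2)_+\le\psi_N .
\]
Finally, $\lambda/N\le4/\lambda<1$, and hence $L(\lambda/N)\le1+68/\lambda$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:K2}]
Take $N=\lceil2\lambda\rceil$, so that $L(\lambda/N)<\frac72$. If $\lambda\le\frac12$, then $N=1$, and Lemma~\ref{lm:phi}\,(b) gives $\omega(\sigma-4\lambda)\le\psi_1/\tanh(1)$. This suffices because $\frac72<5\tanh(1)$. If $\lambda>\frac12$, then $N\le4\lambda$, so $2\lambda+N\log4\le8\lambda$. By~\eqref{eq:psi} we get $\omega(\sigma-4\lambda)\le2(\sigma-4\lambda)_+\le\psi_N$.
\end{proof}

\section{Application to Hausdorff--Young inequalities}\label{sec:app}

We can now state the two main results. The endpoint $p=1$ is covered by~\eqref{eq:RL}.

\begin{theorem}\label{th:HY}
For all $d\in\bN$, $1<p\le2$ and $f\in L^1\cap L^p(\bR;\bM_d)$,
\begin{align}\label{eq:HY}
\int_\bR\tr\bigl(\log a_f(\xi)^*a_f(\xi)\bigr)^{q/2}\,\di\xi\le\bigl(1+50(q-2)\bigr)\,\|f\|_{L^p(S_q)}^q .
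\end{align}
In particular, $\|H_f\|_{L^q(S_q)}\le4\|f\|_{L^p(S_q)}\le4\|f\|_{L^p(S_p)}$.
\end{theorem}

\begin{theorem}\label{th:opt}
Let $1<p\le2$, and let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing. The following statements are equivalent:
\begin{enumerate}[(i)]
\item there is a constant $c$ such that $\Psi(t)\le c\min\{t^q,t^{q-1}\}$ for all $t\ge0$;
\item there is a constant $C$ such that, for all $d\in\bN$ and $f\in L^1\cap L^p(\bR;\bM_d)$,
\begin{align}\label{eq:opt}
\int_\bR\sum_{j=1}^d\Psi(\sigma_j(\xi))\,\di\xi\le C\,\|f\|_{L^p(S_q)}^q\,;
\end{align}
\item there is a constant $C$ such that~\eqref{eq:opt} holds for $d=1$.
\end{enumerate}
If \textup{(i)} holds, then one can take $C=4^qc$ in \textup{(ii)}.
\end{theorem}

The norm $S_q$ on the right-hand sides cannot be replaced by $S_r$ with $r>q$ and a dimension-free constant, as scalar multiples of the identity matrix show.

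Both proofs integrate Corollary~\ref{cor:K} over $\lambda$, as in the real interpolation method~\cite{BL}. For $q>2$ let $\beta:=\int_0^1t^{q-3}(1-t)^2\,\di t$, so that
\begin{align}\label{eq:beta}
\int_0^\infty\lambda^{q-3}(s-\kappa\lambda)_+^2\,\di\lambda=\beta\,s_+^q\,\kappa^{2-q},\qquad s\in\bR,\ \kappa>0 .
\end{align}
The constant $\beta$ diverges as $q\to2$, but it will appear on both sides and cancel. The next lemma provides the decomposition of $f$.

\begin{lemma}\label{lm:split}
Let $1<p<2$ and $f\in L^1\cap L^p(\bR;\bM_d)$. For each $\lambda>0$ there is a function $g_\lambda$ with $\|g_\lambda\|_{L^1(S_\infty)}\le\lambda$ such that $\eps(\lambda):=\|f-g_\lambda\|_{L^2(S_2)}^2$ satisfies
\begin{align}
\int_0^\infty\lambda^{q-3}\eps(\lambda)\,\di\lambda&=\beta\,\|f\|_{L^p(S_q)}^q ,\label{eq:split1}\\
\sup_{\lambda>0}\lambda^{q-2}\eps(\lambda)&\le(q-2)\,\beta\,\|f\|_{L^p(S_q)}^q .\label{eq:split2}
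\end{align}
\end{lemma}

\begin{proof}
We may assume that $F:=\|f\|_{L^p(S_q)}>0$. The function $\kappa(x):=\|f(x)\|_q^p/F^p$ has integral $1$. Using the polar decomposition $f=U|f|$ and the functional calculus, put
\[
g_\lambda(x):=U(x)\min\bigl\{|f(x)|,\lambda\kappa(x)\bigr\}.
\]
Then $\|g_\lambda(x)\|\le\lambda\kappa(x)$ and
\[
\eps(\lambda)=\int_\bR\sum_{j=1}^d\bigl(s_j(f(x))-\lambda\kappa(x)\bigr)_+^2\,\di x .
\]
By~\eqref{eq:beta} and the identities $q+p(2-q)=p$ and $p(q-1)=q$,
\begin{align*}
\int_0^\infty\lambda^{q-3}\eps(\lambda)\,\di\lambda&=\beta\int_{\{f\ne0\}}\|f(x)\|_q^q\,\kappa(x)^{2-q}\,\di x\\
&=\beta F^{p(q-2)}\int_\bR\|f(x)\|_q^p\,\di x=\beta F^q .
\end{align*}
Since $\eps$ is non-increasing, $\lambda^{q-2}\eps(\lambda)\le(q-2)\int_0^\lambda\mu^{q-3}\eps(\mu)\,\di\mu$. This gives~\eqref{eq:split2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:HY}]
For $p=2$, inequality~\eqref{eq:HY} is an equality by Proposition~\ref{pr:planch}. Let $p<2$. Apply~\eqref{eq:K1} with $g=g_\lambda$, multiply by $\lambda^{q-3}$ and integrate over $\lambda>0$. By~\eqref{eq:beta},
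\[
\beta\int_\bR\tr H_f(\xi)^q\,\di\xi\le\int_0^\infty\lambda^{q-3}\eps(\lambda)\,\di\lambda+\int_0^\infty\lambda^{q-2}\eps(\lambda)\,R(\lambda)\,\frac{\di\lambda}\lambda .
\]
By Lemma~\ref{lm:split} and~\eqref{eq:Rint}, the right-hand side is at most $\beta\bigl(1+50(q-2)\bigr)\|f\|_{L^p(S_q)}^q$. This proves~\eqref{eq:HY}. The last assertion follows from $\|\cdot\|_q\le\|\cdot\|_p$ and the elementary inequality $1+50(q-2)<4^q$ for $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
The implication (ii)$\implies$(iii) is trivial, and (iii)$\implies$(i) is proved in Appendix~\ref{app:box}. For (i)$\implies$(ii) we show that
\begin{align}\label{eq:huber}
\int_\bR\sum_{j=1}^d\bigl(\sigma_j^q-(\sigma_j-1)_+^q\bigr)\,\di\xi\le5\cdot4^{q-2}\,\|f\|_{L^p(S_q)}^q .
\end{align}
This suffices, because $t^q-(t-1)_+^q\ge\min\{t^q,t^{q-1}\}$ for $t\ge0$.

For $p=2$, inequality~\eqref{eq:huber} follows from Proposition~\ref{pr:planch} and Lemma~\ref{lm:phi}\,(b). For $p<2$, formula~\eqref{eq:beta} gives
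\[
\int_0^\infty\lambda^{q-3}\,\omega(\sigma-4\lambda)\,\di\lambda=4^{2-q}\beta\,\bigl(\sigma^q-(\sigma-1)_+^q\bigr),\qquad\sigma\ge0 .
\]
Hence~\eqref{eq:huber} follows by integrating~\eqref{eq:K2}, with $g=g_\lambda$, against $\lambda^{q-3}\,\di\lambda$ and using~\eqref{eq:split1}.
\end{proof}

\begin{remark}
Rectangular potentials are covered by padding with zeros. By Fatou's lemma, both inequalities extend to $f\in L^p$ whenever the transforms of the truncations $f\mathbf 1_{[-T,T]}$ converge almost everywhere. Since the constants do not depend on $d$, they also extend to potentials $f\in L^1(S_q)\cap L^p(S_q)$ acting on a separable Hilbert space. Indeed, the compressions of such an $f$ to an exhausting sequence of finite-dimensional subspaces converge to $f$ in $L^1(S_\infty)$, and their norms in $L^p(S_q)$ do not exceed that of $f$.
\end{remark}

Inequality~\eqref{eq:HY} is an equality at $p=2$, so it can be differentiated there, following Hirschman~\cite{Hirschman}. A constant that is merely bounded would not allow this. The result is an entropic uncertainty principle that does not depend on the dimension.

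\begin{corollary}
Let $f:\bR\to\bM_d$ be bounded and compactly supported, with $\|f\|_{L^2(S_2)}=1$. Then
\begin{align}
\int_\bR\tr\bigl(H_f^2\log H_f^2\bigr)\,\di\xi+\int_\bR\tr\bigl(|f|^2\log|f|^2\bigr)\,\di x\le100 .
\end{align}
\end{corollary}

\begin{proof}
The function $H_f$ is bounded, and $\int\tr H_f^2\,\di\xi=1$ by Proposition~\ref{pr:planch}. Hence the first integral exists in $[-\infty,\infty)$. Using $t^{q/2}\ge t+\frac{q-2}2\,t\log t$ and Theorem~\ref{th:HY}, we obtain
\[
1+\frac{q-2}2\int_\bR\tr\bigl(H_f^2\log H_f^2\bigr)\,\di\xi\le\bigl(1+50(q-2)\bigr)\Bigl(\int_\bR\tr|f|^p\,\di x\Bigr)^{q-1}.
\]
At $q=2$ the right-hand side equals $1$ and has derivative $50-\frac12\int\tr(|f|^2\log|f|^2)\,\di x$. Let $q\searrow2$.
\end{proof}

We have not tried to optimize the numbers $50$ and $4$. Our argument does not decide whether the constant in~\eqref{eq:intro1} can be lowered to $1$ for $d\ge2$, or even to the Babenko--Beckner constant suggested for $d=1$ in~\cite{KOR}. It also leaves open whether a dimension-free inequality holds from $L^p(S_r)$ to $L^q(S_r)$ for $p\le r<q$, as it does for the linear Fourier transform.

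\appendix

\section{Proof of (iii)$\implies$(i) in Theorem~\ref{th:opt}}\label{app:box}

Let $d=1$ and $f=\mathbf 1_{[0,T]}$, so that $\|f\|_{L^p}^q=T^{q-1}$. On $[0,T]$, the vector with entries $e^{-\pi\ci x\xi}a_f(x,\xi)$ and $e^{\pi\ci x\xi}b_f(x,\xi)$ solves a system with the constant matrix
\[
\begin{pmatrix}-\pi\ci\xi&1\\1&\pi\ci\xi\end{pmatrix},
\]
whose square is $\mu^2I$ with $\mu^2:=1-\pi^2\xi^2$. Hence
\[
\sinh\sigma_1(\xi)=|b_f(\xi)|=\Bigl|\frac{\sinh(T\mu)}\mu\Bigr| ,
\]
where the quotient is read as $T$ when $\mu=0$.

If $|\xi|\le1/(2\pi)$, then we may take $\frac12\le\mu\le1$, and so $\sigma_1(\xi)\ge T/2$. Thus~\eqref{eq:opt} implies
\[
\Psi(T/2)\le\pi C\,T^{q-1}\qquad\text{for all }T>0 .
\]
Now let $T\le1$ and $|\xi|\le1/(4T)$. Either $\mu$ is real, or it is imaginary with $T|\mu|\le\pi/4$. In both cases
\[
|b_f(\xi)|\ge T\,\frac{\sin(\pi/4)}{\pi/4}\ge\sinh(T/2),
\]
so again $\sigma_1(\xi)\ge T/2$. Thus~\eqref{eq:opt} implies
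\[
\Psi(T/2)\le2C\,T^q\qquad\text{for }0<T\le1 .
\]
These two bounds and the monotonicity of $\Psi$ give~(i). \qed

\end{document}
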